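\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\title{Cubic Surfaces and the Deligne--Mostow Ball Quotient\\ via a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem*{MainThm}{Theorem 3}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\MC}{\mathcal{M}_C}
\newcommand{\GDM}{\Gamma_{DM}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Doran's theorem that the Deligne--Mostow space
$DM(2^5,1^2)$ is a finite branched cover of the moduli space of cubic
surfaces, compatibly with the ball quotient structure of Allcock, Carlson
and Toledo. To seven points on $\PP^1$ we attach an explicit cubic form.
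Completing two squares turns its period integrals into the hypergeometric
integrals of the seven points. The theorem follows with no analysis of
singular surfaces or colliding points.
\end{abstract}

\section{Introduction}

A multi-valued period map sometimes identifies a moduli space with a
{\em ball quotient} $\Gamma\backslash\B^n$. For plane cubic curves this is
classical. Completing a square brings the curve to Legendre form, and its
periods become hypergeometric integrals attached to four points on $\PP^1$.

For cubic surfaces, Allcock, Carlson and Toledo \cite{ACT} used the periods
of the triple cover of $\PP^3$ branched along the surface. They identified
the moduli space $\MC$ of stable (that is, at worst nodal) cubic surfaces
with a ball quotient $\Gamma_C\backslash\B^4$. Allcock \cite{A} asked whether
$\Gamma_C$ is commensurable with one of the hypergeometric monodromy groups
of Deligne and Mostow \cite{DM,M}. Doran \cite[Theorem 3]{D} answered that it
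is, using the space $DM(2^5,1^2)$ of seven points on $\PP^1$ with weights
$2,2,2,2,2,1,1$. We show that this too comes down to completing squares.

\subsection{Motivation and the argument in brief}

Put the two light points at $0$ and $\infty$, and let the five heavy points
be the roots of a monic quintic $f$. The hypergeometric form is then
$t^{-1/6}f(t)^{-1/3}dt$.

The equation of a cubic surface containing the line $u=v=0$ has degree two
in the other coordinates $y,z$. We write down one which, once the squares
are completed, reads
$$
\frac{f(t)}{t}\,v^3-c\,t\,v\,(y+\cdots)^2-v\,(z+\cdots)^2,
\qquad t=u/v,\quad c=f(0).
$$
Rescaling three variables turns this into $r^3-p^2-q^2$, which involves
neither $t$ nor $f$. In the volume form, rescaling the cube produces a factor
$(t/f)^{1/3}$, and rescaling the squares produces $(ct)^{-1/2}$. Their product
is $c^{-1/2}t^{-1/6}f^{-1/3}$. So the five hypergeometric integrals are, up to
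a common factor, periods of the cubic. The cubic has only five independent
periods, so the two period maps coincide.

This gives an inclusion of monodromy groups, and the inclusion defines the
covering map on the whole ball quotient at once. The result is:

\begin{MainThm}
There is a finite branched covering $\pi:DM(2^5,1^2)\to\MC$ under which the
Allcock--Carlson--Toledo ball quotient structure pulls back to the
Deligne--Mostow one. Precisely, the two balls can be identified so that
$DM_\Gamma(2^5,1^2)$ is a subgroup of finite index in $\Gamma_C$ and $\pi$ is
induced by the identity of the ball.
\end{MainThm}

\subsection{Contents of paper}

Section \ref{Background} recalls the two uniformizations that the theorem
compares, and Griffiths' residue description of the cohomology of a cubic
threefold. These are the only results we quote for the proof, which occupies
Section \ref{Cubic}. Section \ref{Remarks} checks that $\pi$ is Doran's map,
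computes the index, and compares the argument with earlier ones.

The closest earlier work is that of Matsumoto and Terasoma \cite{MT}. They
associate $5+2$ points to a cubic surface with a line, use a normal form
similar to ours, and show by means of a Prym variety that the periods are
hypergeometric. Thus the statement of Proposition \ref{Periods} is
essentially theirs. The same seven points are used by Doran \cite{D} and by
Dolgachev, van Geemen and Kond\={o} \cite{DGK}. Fibrations, and integration
along their fibres, have been used to compare Deligne--Mostow groups and
their hypergeometric functions with one another by Yu and Zheng \cite{YZ} and
by Wang, Yu and Zheng \cite{WYZ}. The contribution of this note is the direct
proof through the substitution of Lemma \ref{Substitution}.

\section{The Two Eisenstein Ball Quotients}\label{Background}

Let $\omega=e^{2\pi i/3}$. A {\em ball} in $\PP^4$ is the set of negative
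lines of a Hermitian form of signature $(4,1)$.

The space $DM(2^5,1^2)$ parametrizes ordered $7$-tuples on $\PP^1$, with
weights $2,2,2,2,2,1,1$, in which coinciding points have total weight less
than $6$, up to projective equivalence. The group $S_2$ acts by exchanging
the last two points. Let $M$ be the open set where the points are distinct.
We write its elements uniquely as $a=(a_1,\dots,a_5,0,\infty)$ with $a_5=1$,
and put
$$
f(t)=\prod_{i=1}^5(t-a_i),\qquad c=f(0)\neq0,\qquad
\eta_a=t^{-1/6}f(t)^{-1/3}\,dt .
$$
The exponents of $\eta_a$ at the seven points are $-\mu_i$, where
$\mu=(\frac13,\frac13,\frac13,\frac13,\frac13,\frac16,\frac16)$.

Fix a base point $a^0\in M$. Join $0$ to $a^0_1,\dots,a^0_5$ by arcs meeting
only at $0$. Let $\delta_i$ be the Pochhammer loop along the $i$-th arc, that
is, the commutator of loops around its two ends. It has winding number zero
about each of $0,a^0_1,\dots,a^0_5$. So for $a$ near $a^0$ we can fix
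single-valued branches of $\log t$ and $\log f(t)$ along each parametrized
loop $\delta_i$, continuously in $a$. The hypergeometric period map
$$
h(a)=\Big[\int_{\delta_1}\eta_a:\cdots:\int_{\delta_5}\eta_a\Big]\in\PP^4
$$
continues analytically to the universal cover $\widetilde M$. It is
equivariant for a representation $\rho_{DM}:\pi_1(M)\to PGL_5(\C)$. The image
of $\rho_{DM}$ is the group $DM_\Gamma(2^5,1^2)$, which we abbreviate to $\GDM$.

\begin{Thm}[\cite{DM,M}]\label{ThmDM}
The map $h$ is a local biholomorphism onto a dense open subset of a ball
$\B_{DM}$. The group $\GDM$ acts on this ball discretely and with finite
covolume, and $h$ induces an isomorphism
$DM(2^5,1^2)/S_2\cong\GDM\backslash\B_{DM}$.
\end{Thm}

\begin{remark}
The numbers $(1-\mu_i-\mu_j)^{-1}$ equal $3$ or $2$, except for the last
pair, which gives $3/2$. So Mostow's half-integrality condition holds with
symmetric group $S_2$. His uniformization uses the group generated by $\GDM$
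and the half twist $R$ exchanging the last two points. This group is $\GDM$
itself, because $R$ is a complex reflection of order $3$ and $R^2\in\GDM$.
\end{remark}

Now let $F(u,v,y,z)$ be a cubic form defining a smooth surface. Let
$T_F\subset\PP^4$ be the threefold $w^3=F$, and let $\sigma$ multiply $w$ by
$\omega$. Let $H_F\subset H^3(T_F,\C)$ be the $\bar\omega$-eigenspace of
$\sigma^*$. The $H_F$ form a local system over the space of such forms. Write
$H$ for its fibre at a base point, and $\Gamma_C\subset PGL(H)$ for its
projective monodromy group.

\begin{Thm}[{\cite[(2.4), 2.6, 2.14, 3.17]{ACT}}]\label{ThmACT}
The space $H$ has dimension $5$, and $\Gamma_C$ is a discrete group of
automorphisms of a ball $\B_C\subset\PP(H)$. The subspace
$H_F\cap H^{2,1}(T_F)$ is a line, and its parallel transports to $H$ lie in
$\B_C$. The resulting period map extends to an isomorphism
$\MC\cong\Gamma_C\backslash\B_C$.
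\end{Thm}

We need an explicit generator of this line. Let $\Omega$ be the contraction
of the volume form of $\C^5$ with the Euler vector field.

\begin{Prop}[\cite{G}]
The residue map $H^4(\PP^4\setminus T_F,\C)\to H^3(T_F,\C)$ is an isomorphism
of local systems. The map $\ell\mapsto\Res\big(\ell\,\Omega/(w^3-F)^2\big)$ is
an isomorphism from the linear forms on $\C^5$ onto $H^{2,1}(T_F)$.
\end{Prop}

For $\ell=w$ this rational form is multiplied by $\omega^2=\bar\omega$ under
$\sigma^*$. In the chart $w=1$ it is, up to sign,
$$
\theta_F=\frac{du\wedge dv\wedge dy\wedge dz}{(1-F)^2}.
$$
So the line in Theorem \ref{ThmACT} is spanned by $\Res\theta_F$.

\section{Moduli Space of Cubic Surfaces and $DM(2^5,1^2)$}\label{Cubic}

For $a\in M$, define a binary cubic $g$ by
$v^5f(u/v)=u^5+uv\,g(u,v)+c\,v^5$, and set
\begin{align}
F_a&=g(u,v)-c\,(uy^2+2v^2y)-(vz^2+2u^2z)\notag\\
&=\frac{v^5f(u/v)}{uv}-c\,u\Big(y+\frac{v^2}{u}\Big)^2
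-v\Big(z+\frac{u^2}{v}\Big)^2.\label{Squares}
\end{align}

\begin{Lem}
The cubic surface $X_a=\{F_a=0\}$ is smooth for every $a\in M$.
\end{Lem}
\begin{proof}
At a singular point, the derivatives in $y$ and $z$ give
$uy+v^2=vz+u^2=0$. Hence $u$ and $v$ are both zero or both nonzero. If both
are zero, the derivatives in $u$ and $v$ are $-cy^2$ and $-z^2$, so all four
coordinates vanish, which is impossible. If both are nonzero, the two squares
in \eqref{Squares} vanish to second order. Then so does the first term, and
$u/v$ is a double root of $f$. But the $a_i$ are distinct.
\end{proof}

Take $F_{a^0}$ as the base point in Theorem \ref{ThmACT}. The family $F_a$ has
a holomorphic period map
$$
P:\widetilde M\to\B_C,\qquad P(a)=[\Res\theta_{F_a}],
$$
equivariant for a representation $\rho_C:\pi_1(M)\to\Gamma_C$. We compare $P$
with $h$ by separating variables in $\theta_{F_a}$. Put
$$
W=\{(r,p,q)\in\C^3:\ r\notin(-\infty,0],\ \ r^3-p^2-q^2\neq1\},\qquad
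\psi=\frac{dr\wedge dp\wedge dq}{(1-r^3+p^2+q^2)^2}.
$$
Neither depends on $a$.

\begin{Lem}\label{Substitution}
For $t\in\C\setminus\{0,a_1,\dots,a_5\}$ and $(r,p,q)\in W$, define
$\Phi_a(t,r,p,q)=(u,v,y,z)$ by
$$
v=r\,t^{1/3}f(t)^{-1/3},\qquad u=tv,\qquad
y=\frac{p}{c^{1/2}t^{1/2}v^{1/2}}-\frac{v^2}{u},\qquad
z=\frac{q}{v^{1/2}}-\frac{u^2}{v}.
$$
Here the powers are computed from chosen branches of $\log t$, $\log f(t)$
and $\log c$ and the principal branch of $\log r$, with
$v^{1/2}=r^{1/2}t^{1/6}f(t)^{-1/6}$. Then
$$
F_a\circ\Phi_a=r^3-p^2-q^2\qquad\text{and}\qquad
\Phi_a^*\,\theta_{F_a}=c^{-1/2}\,\eta_a\wedge\psi .
$$
\end{Lem}
\begin{proof}
The three terms of \eqref{Squares} become $v^3f(t)/t=r^3$, $-p^2$ and $-q^2$.
Next,
$$
du\wedge dv=v\,dt\wedge dv=v\,t^{1/3}f(t)^{-1/3}\,dt\wedge dr,
$$
while modulo $dt$ and $dr$ we have
$dy\wedge dz\equiv c^{-1/2}t^{-1/2}v^{-1}\,dp\wedge dq$. The product of the two
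is $c^{-1/2}\eta_a\wedge dr\wedge dp\wedge dq$.
\end{proof}

We need one nonzero period of $\psi$. The usual tube over a vanishing sphere
provides it.

\begin{Lem}\label{Cycle}
There is a compact $3$-cycle $Z$ in $W$ with $\kappa=\int_Z\psi\neq0$.
\end{Lem}
\begin{proof}
Let $s$ run over the circle $|s-1|=\frac12$, let $x$ run over the segment
from $1$ to $\omega$, and let $\varphi\in\mathbb{R}/2\pi\mathbb{Z}$. Using
principal powers of $s$ and a continuous branch of $\sqrt{x^3-1}$, put
$$
r=s^{1/3}x,\qquad (p,q)=s^{1/2}\sqrt{x^3-1}\;(\cos\varphi,\sin\varphi).
$$
The $\varphi$-circle shrinks to a point at both ends of the segment, so this
defines a cycle $Z$ parametrized by $S^1\times S^2$. On it, $r\neq0$,
$|\arg r|<\pi$ and $r^3-p^2-q^2=s$. Hence $Z$ lies in $W$. From
$dp\wedge dq=\frac12\,d(r^3-s)\wedge d\varphi$ we get
$dr\wedge dp\wedge dq=\frac12s^{1/3}\,ds\wedge dx\wedge d\varphi$. Therefore
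$$
\kappa=\frac12\oint\frac{s^{1/3}\,ds}{(1-s)^2}\int_1^\omega dx
\int_0^{2\pi}d\varphi=\frac{2\pi^2i}{3}\,(\omega-1),
$$
which is not zero.
\end{proof}

\begin{Prop}\label{Periods}
There is a linear isomorphism $A:H\to\C^5$ such that $h=A\circ P$ on
$\widetilde M$.
\end{Prop}
\begin{proof}
Let $a$ be near $a^0$, and fix a branch of $\log c$ there. Since $\log t$ and
$\log f(t)$ are single-valued along $\delta_i$, the chain
$\gamma_i(a)=\Phi_a(\delta_i\times Z)$ is a compact $4$-cycle. By Lemma
\ref{Substitution} it lies in
$\C^4\setminus\{F_a=1\}\subset\PP^4\setminus T_{F_a}$, and
\begin{equation}\label{Fubini}
\int_{\gamma_i(a)}\theta_{F_a}=\kappa\,c^{-1/2}\int_{\delta_i}\eta_a ,
\qquad i=1,\dots,5 .
\end{equation}
The cycles $\gamma_i(a)$ move continuously with $a$. So integration over them
gives five flat linear functionals on
$H^4(\PP^4\setminus T_{F_a},\C)\cong H^3(T_{F_a},\C)$. Restricted to the
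eigenspace and transported to $a^0$, they form a linear map $A:H\to\C^5$ that
does not depend on $a$.

By \eqref{Fubini} and Lemma \ref{Cycle}, $A$ sends the line $P(a)$ onto the
line $h(a)$. As $h$ is an open map, these lines span $\C^5$. So $A$ is
surjective, and it is bijective because $\dim H=5$. The identity
$h=A\circ P$ extends to $\widetilde M$ by analytic continuation.
\end{proof}

From now on we identify $\PP(H)$ with $\PP^4$ by $A$, so that $h=P$.

\begin{Lem}
We have $\B_{DM}=\B_C$, and $\GDM$ is a subgroup of finite index in $\Gamma_C$.
\end{Lem}
\begin{proof}
For $\lambda\in\pi_1(M)$, the projective transformations $\rho_{DM}(\lambda)$
and $\rho_C(\lambda)$ agree on the open set $h(\widetilde M)$, so they are
equal. Thus $\GDM\subset\Gamma_C$.

The set $h(\widetilde M)$ is dense in $\B_{DM}$ and lies in $\B_C$. So
$\B_{DM}$ lies in the interior of the closure of $\B_C$, which is $\B_C$.
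Suppose the inclusion is strict. Being connected, $\B_C$ then contains a
boundary point of $\B_{DM}$. Since $\Gamma_C$ acts properly discontinuously on
$\B_C$, this point has a neighbourhood $N$ such that $\alpha N$ meets $N$ for
only finitely many $\alpha\in\Gamma_C$. The fibres of
$N\cap\B_{DM}\to\GDM\backslash\B_{DM}$ therefore have bounded cardinality. But
for the hyperbolic metric of $\B_{DM}$, the source has infinite volume and
the target has finite volume. This is a contradiction, so $\B_{DM}=\B_C$.

Finally, $\Gamma_C$ is discrete and its subgroup $\GDM$ has finite covolume.
The index is the ratio of the two covolumes, so it is finite.
\end{proof}

Write $\B^4$ for the common ball, and let $\pi$ be the composite
$$
DM(2^5,1^2)\longrightarrow DM(2^5,1^2)/S_2\cong\GDM\backslash\B^4
\longrightarrow\Gamma_C\backslash\B^4\cong\MC .
$$
The first arrow is a quotient by a finite group, and the second comes from an
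inclusion of finite index. So $\pi$ is a finite surjective holomorphic map,
defined on the whole stable locus. Since $h=P$, it sends $a\in M$ to the
surface $X_a$. We have proved:

\begin{Thm}\label{Main}
There is a finite branched covering $\pi:DM(2^5,1^2)\to\MC$ under which the
Allcock--Carlson--Toledo ball quotient structure pulls back to the
Deligne--Mostow one. Precisely, the two balls can be identified so that
$DM_\Gamma(2^5,1^2)$ is a subgroup of finite index in $\Gamma_C$ and $\pi$ is
induced by the identity of the ball.
\end{Thm}

\section{Further Remarks}\label{Remarks}

Nothing in this section is needed for Theorem \ref{Main}. We first explain
where $F_a$ comes from. Let $L$ be a line on a smooth cubic surface $X$. Each
plane through $L$ cuts out a residual conic. Classically, five of these
conics are singular and two meet $L$ in a single point. Suppose these seven
planes are distinct, as they are when $X$ has no Eckardt point. Ordering the
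five and the two gives a point $a\in M$. We claim that $X\cong X_a$.

Choose coordinates so that $L=\{u=v=0\}$ and the seven planes are
$u/v=a_1,\dots,a_5,0,\infty$. The terms of degree two in $y,z$ in the equation
of $X$ are $uQ_1(y,z)+vQ_2(y,z)$. The forms $Q_1,Q_2$ are squares by the
choice of $0$ and $\infty$, and have no common zero by smoothness. So we may
take these terms to be $-uy^2-vz^2$. Adding linear forms in $u,v$ to $y$ and
$z$ reduces the terms linear in $y,z$ to $-2\beta v^2y-2\gamma u^2z$. The
equation is now
$$
\frac{G(u,v)}{uv}-u\Big(y+\frac{\beta v^2}{u}\Big)^2
-v\Big(z+\frac{\gamma u^2}{v}\Big)^2,\qquad
G=\gamma^2u^5+\cdots+\beta^2v^5 .
$$
For $t\neq0,\infty$, the conic in the plane $u=tv$ is singular exactly when
$G(t,1)=0$. Hence $G(t,1)=\gamma^2f(t)$ with $\gamma\neq0$, and
$\beta^2=c\gamma^2$. Replacing $y,z$ by $\beta y,\gamma z$ gives $\gamma^2F_a$,
as claimed. Conversely, \eqref{Squares} shows that the line $u=v=0$ on $X_a$
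gives back the configuration $a$.

Now let $X$ be the blow-up of $\PP^2$ at general points $m_1,\dots,m_6$, and
let $L$ come from the conic $Q$ through $m_1,\dots,m_5$. The residual conics
come from the lines through $m_6$. The seven special ones are the five lines
$\overline{m_im_6}$ and the two tangents to $Q$. These are the seven points of
Doran's map $\phi^6_7$, so $\pi$ is the covering considered in \cite{D}.

A general cubic surface has $27$ lines and no nontrivial automorphism. By the
normal form, its fibre under $\pi$ is in bijection with the choices of a line
and of the two orderings. Thus $\deg\pi=27\cdot5!\cdot2$, and
$$
[\Gamma_C:DM_\Gamma(2^5,1^2)]=27\cdot5!=3240 .
$$
This agrees with the known degrees, for which see \cite[Section 3]{CGH}.

Finally, we compare the earlier routes. Doran \cite{D} builds the covering
over the smooth surfaces using Cremona transformations, and then extends it
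by examining the boundary strata. Dolgachev, van Geemen and Kond\={o}
\cite{DGK} pass through a third family, of lattice-polarized K3 surfaces.
Matsumoto and Terasoma \cite[Sections 2 and 3.1]{MT} normalize the curve of
lines on the threefold that meet $L$, obtaining a curve of genus $10$. They
identify its Prym variety with the intermediate Jacobian by deforming to a
general cubic threefold and applying a theorem of Clemens and Griffiths.
These methods also give information that ours does not, such as the
correspondence between boundary strata and the integral Hodge structures. For
Theorem \ref{Main}, the identity \eqref{Fubini} replaces them.

\end{document}
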